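# A short proof of the Hart–Rinott rate for expected posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Rinott found the exact asymptotic rate of the expected posterior density in a one-parameter exponential family. We prove their theorem, under the same hypotheses, from the central limit theorem and dominated convergence. The proof uses no Bernstein–von Mises theorem, no maximum likelihood estimator and no exceptional events. We also give a direct proof of their Turán-type inequality, and hence of their log-concavity theorem for coin tosses.

## 1. The theorem, earlier work, and what is new

Let $\Theta\subseteq\mathbb R$ be an interval, and let the prior have a continuous, strictly positive probability density $\rho$ on $\Theta$. Given $\theta$, the observations $x_1,x_2,\dots$ are iid with density
$$
p_\theta(x)=\exp\{\eta(\theta)T(x)-A(\eta(\theta))-B(x)\}
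$$
with respect to a $\sigma$-finite measure $\nu$. Assume that $\eta$ is differentiable with $\eta'>0$, and that $T$ is not almost surely constant. The Fisher information is $I(\theta)=\eta'(\theta)^2\operatorname{Var}_\theta T$.

Write $p_{\theta,n}=\prod_{i\le n}p_\theta(x_i)$. The posterior density at $\theta$ is
$$
q_n^\theta=\frac{\rho(\theta)\,p_{\theta,n}}{m_n},\qquad m_n=\int_\Theta p_{t,n}\,\rho(t)\,dt .
$$

**Theorem 1** (Hart and Rinott [5, Theorem 9 and Corollary 10]).

(i) *If $\tau$ is an interior point of $\Theta$, then as $n\to\infty$,*
$$
\mathbb E_\tau[q_n^\tau]\sim\frac{\sqrt{nI(\tau)}}{2\sqrt\pi}.
$$

(ii) *Let $\theta_0\ne\theta_1$ be in $\Theta$. Define $\tau$ and $w$ by*
$$
\eta(\tau)=\frac{\eta(\theta_0)+\eta(\theta_1)}2,\qquad w=\Big(\int\sqrt{p_{\theta_0}p_{\theta_1}}\,d\nu\Big)^2 .
$$
*Then $0<w<1$ and*
$$
\mathbb E_{\theta_1}[q_n^{\theta_0}]=\frac{\rho(\theta_0)}{\rho(\tau)}\,w^n\,\mathbb E_\tau[q_n^\tau]\sim\frac{\rho(\theta_0)}{\rho(\tau)}\,\frac{\sqrt{nI(\tau)}}{2\sqrt\pi}\,w^n .
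$$
*In particular, this sequence is eventually strictly decreasing.*

### Earlier work

The difficulty lies in (i). The proof in [5] passes to the natural parameter and then has five steps:

1. Apply a Bernstein–von Mises theorem for densities at the maximum likelihood estimator (MLE), after checking seven regularity conditions.
2. Use the asymptotic normality of the MLE to evaluate the expected likelihood ratio between $\tau$ and the MLE.
3. Combine these two limits on an event of high probability.
4. Prove $q_n^\tau=O(\sqrt n)$, uniformly in the data, by a separate Laplace estimate with two cases.
5. Use this bound to remove the exceptional event.

I know of no simpler earlier proof of the theorem as stated.

Part (i) is an analogue, for Rényi divergence of order two, of the Clarke–Barron formula [3]. Hayashi [6, Lemma 3] had studied such analogues earlier. Hjort and Pollard [7] and Brunel [2] simplify posterior asymptotics by convexity. Their posterior limits hold in probability, which does not by itself give the expectation in (i).

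### What is new

The contribution is the proof of (i) in Section 2. It rests on three observations.

- Making the *prior uniform*, instead of making the parameter natural, makes $\Theta$ bounded. The integral defining $m_n$ then needs no splitting into near and far parts.
- The normalizing constant in the likelihood ratio is the moment generating function of a standardized sum. The central limit theorem therefore supplies a dominating function in one line.
- Discarding half of the same integral bounds the posterior density uniformly in the data.

The rescaling $\theta=h/\sqrt n$ is standard in Le Cam's theory [11, Chapters 7 and 10]. So is dominated convergence for the rescaled likelihood; see [7, Section 4B]. The short deduction of (ii) from (i) is Hart and Rinott's, and is included in full.

Besides the central limit theorem and dominated convergence, we use Skorokhod's representation on the line [1, Theorem 25.6]. It says that real random variables converging in law can be replaced by variables with the same individual laws that converge almost surely.

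Section 3 is independent of Section 2. It reproves the Turán-type inequality in the title of [5] and its application to coin tosses. The separate log-concavity results of [5] for normal and exponential priors are not treated here.

## 2. Proof of Theorem 1

### Part (i)

All probabilities and expectations in this part are under $\tau$.

**Setup.** Replace $\theta$ by the parameter $\int_\tau^\theta\rho(t)\,dt$. This change is $C^1$ with positive derivative, so it preserves the hypotheses. It divides both $q_n^\tau$ and $\sqrt{I(\tau)}$ by $\rho(\tau)$. We may therefore assume that $\tau=0$, that $\Theta$ has length one, and that $\rho\equiv1$.

Let $\mu$ and $\sigma^2$ be the mean and variance of $T$, and put
$$
a=\sqrt{I(0)}=\sigma\eta'(0),\qquad Z_n=\frac1{\sigma\sqrt n}\sum_{i=1}^n\big(T(x_i)-\mu\big),\qquad M_n(v)=\mathbb E\,e^{vZ_n}.
$$
Since $\eta(0)$ is interior to $\eta(\Theta)$, the moment generating function of $T$ is finite near $0$. Thus $M_1(v)=1+v^2/2+o(v^2)$, and
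$$
M_n(v)=M_1(v/\sqrt n)^n\longrightarrow e^{v^2/2}\quad\text{uniformly for bounded }v. \tag{1}
$$

For $h\in\sqrt n\,\Theta$, let $v_n(h)=\sigma\sqrt n\,\big(\eta(h/\sqrt n)-\eta(0)\big)$. There is a constant $c>0$, independent of $n$ and $h$, such that
$$
v_n(h)\to ah,\qquad v_n(h)/h\ge c\quad(h\ne0). \tag{2}
$$
Indeed, $(\eta(\theta)-\eta(0))/\theta$ has a positive lower bound near $0$ because $\eta'(0)>0$. It has one away from $0$ because $\eta$ is strictly increasing and $|\theta|\le1$.

As a function of the data, the likelihood ratio $p_{h/\sqrt n,\,n}/p_{0,n}$ is proportional to $e^{v_n(h)Z_n}$, and it has mean one. Integrating it over the parameter gives the exact formula
$$
\frac{q_n^0}{\sqrt n}=\frac1{G_n(Z_n)},\qquad\text{where}\quad G_n(z)=\int_{\sqrt n\,\Theta}\frac{e^{z\,v_n(h)}}{M_n(v_n(h))}\,dh . \tag{3}
$$
We put $1/\infty=0$ and extend the integrand by zero outside $\sqrt n\,\Theta$.

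**The limit of $G_n$.** Let $z_n\to z$ be real numbers, and put $R=1+\sup_n|z_n|$. By the central limit theorem, there is $\varepsilon>0$ such that both $\mathbb P(Z_n\ge R)$ and $\mathbb P(Z_n\le-R)$ exceed $\varepsilon$ for all large $n$. For these $n$,
$$
M_n(v)\ge\varepsilon e^{R|v|}\quad\text{for all real }v.
$$
So the integrand of $G_n(z_n)$ is at most $\varepsilon^{-1}e^{-|v_n(h)|}\le\varepsilon^{-1}e^{-c|h|}$. By (1), (2) and dominated convergence,
$$
G_n(z_n)\longrightarrow\int_{\mathbb R}e^{zah-a^2h^2/2}\,dh=\frac1{a\,\varphi(z)}, \tag{4}
$$
where $\varphi$ is the standard normal density.

**A uniform bound.** By (2), $v_n(h)$ has the sign of $h$. For any $z$, we therefore have $e^{zv_n(h)}\ge1$ on one of the two half-lines. Hence
$$
G_n(z)\ \ge\ \min\left\{\int_{h>0}\frac{dh}{M_n(v_n(h))},\ \int_{h<0}\frac{dh}{M_n(v_n(h))}\right\}.
$$
These two integrals are the halves of $G_n(0)$. They are positive, and by the same dominated convergence each tends to $1/(2a\varphi(0))$. So $1/G_n(z)$ is bounded uniformly in $n$ and $z$.

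**Conclusion.** By the central limit theorem and Skorokhod's representation, we may compute $\mathbb E[1/G_n(Z_n)]$ assuming that $Z_n\to Z$ almost surely, with $Z$ standard normal. Then (3), (4) and bounded convergence give
$$
\frac{\mathbb E[q_n^0]}{\sqrt n}\longrightarrow a\,\mathbb E\,\varphi(Z)=a\int_{\mathbb R}\varphi^2=\frac{a}{2\sqrt\pi}.\qquad\blacksquare
$$

### Part (ii)

Return to the original parameter. Since $\eta$ is continuous and strictly increasing, $\tau$ exists and lies strictly between $\theta_0$ and $\theta_1$. It is therefore interior to $\Theta$.

By the choice of $\tau$, the function $\sqrt{p_{\theta_0}p_{\theta_1}}$ is a positive constant multiple of $p_\tau$. Integration shows that the constant is $\sqrt w$. Thus
$$
\mathbb E_{\theta_1}[q_n^{\theta_0}]
=\rho(\theta_0)\int\frac{p_{\theta_0,n}\,p_{\theta_1,n}}{m_n}\,d\nu^n
=\rho(\theta_0)\,w^n\int\frac{p_{\tau,n}^2}{m_n}\,d\nu^n
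=\frac{\rho(\theta_0)}{\rho(\tau)}\,w^n\,\mathbb E_\tau[q_n^\tau],
$$
and (i) gives the rate. The two distributions are distinct, so $w<1$ by the Cauchy–Schwarz inequality. The ratio of consecutive terms tends to $w$, so the sequence is eventually strictly decreasing. $\blacksquare$

**Remark 1.** The proof also gives the limit law. It shows that $q_n^\tau/\sqrt{nI(\tau)}$ is uniformly bounded and converges in law to $\varphi(Z)$. Consequently, for every $s>0$,
$$
\mathbb E_\tau\big[(q_n^\tau)^s\big]\sim\frac1{\sqrt{1+s}}\left(\frac{nI(\tau)}{2\pi}\right)^{s/2}.
$$

**Remark 2.** In the natural parameter the prior density is $\rho/\eta'$. The proof in [5] uses the continuity of this density, so it tacitly takes $\eta$ to be $C^1$. The proof above needs only the stated differentiability.

## 3. The Turán-type inequality

Let
$$
P_n(x)=\sum_{k=0}^n\binom nk^2\Big(\frac{x+1}2\Big)^k\Big(\frac{x-1}2\Big)^{n-k} \tag{5}
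$$
be the Legendre polynomial of degree $n$.

**Theorem 2** (Hart and Rinott [5, Theorem 13]). *For $n\ge2$ and $|x|>1$,*
$$
D(x):=(n+1)^2P_n(x)^2-n(n+2)P_{n-1}(x)P_{n+1}(x)\ \ge\ 0,
$$
*with equality if and only if $n=2$ and $|x|=\sqrt3$.*

The proof in [5] is an induction on $n$ that examines the critical points of $P_{n-1}P_{n+1}/P_n^2$ and its limit at infinity. The new observation here is that $D'''\ge0$ on $[1,\infty)$, so $D$ lies above an explicit quadratic.

We use the classical formula for the second derivative of the Turán determinant, due to Madhava Rao and Thiruvenkatachar [9]. It is rederived in (6) below. For other approaches to Turán inequalities, see [4] and [8].

*Proof.* For $n=2$, direct substitution gives $D=(x^2-3)^2/4$. Let $n\ge3$. Since $D$ is even, it suffices to show that $D>0$ on $(1,\infty)$.

Write $P=P_n$, $N=n(n+1)$ and $y=x^2-1$. We use the standard identities [10, Chapter IV]
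$$
nP_{n-1}=nxP-yP',\qquad (n+1)P_{n+1}=(n+1)xP+yP',\qquad (yP')'=NP,
$$
$$
P(1+t)=\sum_{k=0}^n\binom nk\binom{n+k}k\Big(\frac t2\Big)^k .
$$
The last one shows that $P$ and all its derivatives are nonnegative on $[1,\infty)$. It also gives $P(1)=1$, $P'(1)=N/2$ and $P''(1)=N(N-2)/8$.

Put $F=N(P_{n-1}P_{n+1}-P^2)$. Multiply the first two identities, and then differentiate twice using the third:
$$
\begin{aligned}
F&=NyP^2-xP\,(yP')-(yP')^2,\\
F'&=NxP^2-(P+xP')\,yP',\\
F''&=xP'(NP-yP'')-2y(P')^2=2(P')^2 .
\end{aligned}\tag{6}
$$
The last equality uses $NP-yP''=2xP'$. Since $D=P^2-\frac{n+2}{n+1}F$, we get
$$
D''=2PP''-\frac{2}{n+1}(P')^2,\qquad D'''=2PP'''+\frac{2(n-1)}{n+1}P'P''.
$$
Thus $D'''\ge0$ on $[1,\infty)$. By (6), $F(1)=0$ and $F'(1)=N$, so
$$
D(1)=1,\qquad D'(1)=-n,\qquad D''(1)=\tfrac14\,n(n+1)^2(n-2).
$$
For $n\ge3$ we have $(n+1)^2(n-2)>2n$. Taylor's theorem now gives, for $t>0$,
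$$
D(1+t)\ \ge\ 1-nt+\tfrac18\,n(n+1)^2(n-2)\,t^2\ >\ \Big(1-\frac{nt}2\Big)^2\ \ge\ 0.\qquad\blacksquare
$$

The application to coin tosses follows as in [5].

**Corollary 3** ([5, Theorem 12]). *Take Bernoulli observations and the uniform prior on $(0,1)$. For any $\theta_0,\theta_1\in(0,1)$, the sequence $\psi(n)=\mathbb E_{\theta_1}[q_n^{\theta_0}]$ satisfies $\psi(n)^2\ge\psi(n-1)\psi(n+1)$ for $n\ge2$, strictly for $n\ge3$. In particular, it is unimodal.*

*Proof.* A given sequence of $n$ tosses with $k$ successes has marginal probability $1/\big((n+1)\binom nk\big)$. With $\alpha=\theta_0\theta_1$ and $\beta=(1-\theta_0)(1-\theta_1)$, this gives
$$
\psi(n)=(n+1)\sum_{k=0}^n\binom nk^2\alpha^k\beta^{n-k}.
$$
If $\alpha\ne\beta$, then by (5),
$$
\psi(n)=(n+1)\,|\alpha-\beta|^n\,P_n\Big(\frac{\alpha+\beta}{|\alpha-\beta|}\Big),
$$
and Theorem 2 applies. If $\alpha=\beta$, then $\psi(n)=(n+1)\binom{2n}n\alpha^n$, and
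$$
\frac{\psi(n+1)}{\psi(n)}=2\alpha\Big(2+\frac n{(n+1)^2}\Big)
$$
is strictly decreasing for $n\ge1$. $\blacksquare$

## References

1. P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.
2. V.-E. Brunel, Bernstein–von Mises theorem for log-concave posteriors, arXiv:2602.10256 (2026).
3. B. S. Clarke and A. R. Barron, Information-theoretic asymptotics of Bayes methods, *IEEE Trans. Inform. Theory* 36 (1990), 453–471.
4. S. Gerhold and M. Kauers, A computer proof of Turán's inequality, *J. Inequal. Pure Appl. Math.* 7(2) (2006), Article 42.
5. S. Hart and Y. Rinott, Posterior probabilities: nonmonotonicity, asymptotic rates, log-concavity, and Turán's inequality, *Bernoulli* 28 (2022); arXiv:2209.11728. Theorem numbers refer to the arXiv version.
6. M. Hayashi, Universal channel coding for general output alphabet, arXiv:1502.02218 (2015).
7. N. L. Hjort and D. Pollard, Asymptotics for minimisers of convex processes, preprint (1993); arXiv:1107.3806.
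8. O. Kounchev and H. Render, A new approach to Turán inequalities for classical orthogonal polynomials, arXiv:2611.19637 (2026).
9. B. S. Madhava Rao and V. R. Thiruvenkatachar, On an inequality concerning orthogonal polynomials, *Proc. Indian Acad. Sci. Sect. A* 29 (1949), 391–393.
10. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
11. A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.
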